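\documentclass[12pt,reqno]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Two occurrences of $(3,2,1)$]{Enumeration of permutations with two
occurrences of the pattern $(3,2,1)$ by marked Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula, conjectured by Noonan and Zeilberger
and proved by Fulmek, for the number of permutations with exactly two
decreasing subsequences of length 3. Deleting the middle entries of these
subsequences reduces the problem to counting ordinary Dyck paths with one
mark at height 3 or two marks at height 2.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The pattern $(3,2,1)$ in permutations}
An \emph{occurrence} of $(3,2,1)$ in a permutation
$\rho=(\rho_1,\dots,\rho_n)$ is a subword $(\rho_i,\rho_j,\rho_k)$ with
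$i<j<k$ and $\rho_i>\rho_j>\rho_k$. We call $\rho_j$ its \emph{middle entry}.
Thus $(3,2,5,4,1)$ has the two occurrences $(3,2,1)$ and $(5,4,1)$, with middle
entries $2$ and $4$. A permutation without occurrences is called
\emph{avoiding}. Let $s_n(r)$ be the number of permutations of length $n$ with
exactly $r$ occurrences, and put $F_r(x)=\sum_{n\ge0}s_n(r)x^n$.

\subsection{Earlier proofs and outline}
The main result of Fulmek \cite{fulmek} is the formula for $s_n(2)$
conjectured by Noonan and Zeilberger \cite{nz}. (He also rederives known
formulas for the pattern $(3,1,2)$, which we do not treat.) His proof uses
Dyck paths with jumps, a computer-generated list of the nine configurations
that two occurrences can form, and the simplification of a large algebraic
expression.

The closest earlier work, and the simplest earlier proof known to us, is
Callan's \cite{callan}. He distinguishes whether or not the two occurrences
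share their middle entry, and he expresses the answer in ballot numbers.
Both ideas reappear here. His method is to cut the permutation into
overlapping pieces, with a separate bijection for each case. The pieces are
permutations with one occurrence, or avoiding permutations with conditions at
their ends, and these are counted by further bijections and by lemmas on the
ascents and descents of Dyck paths. Such cutting also underlies the proofs of
Burstein \cite{burstein} and Zeilberger \cite{zeilberger} for one occurrence,
and Waite's bounds \cite{waite} for general $r$.

We leave the permutation in one piece and just delete the middle entries.
This single operation covers all cases. Under a classical bijection with Dyck
paths, the places where a middle entry can be put back become, up to symmetry,
the vertices at heights 2 and 3. So there is no recursion on $r$, there are no
end conditions, and the first and last entries of the occurrences never have to
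be tracked. Section~\ref{results} states the formulas and
Section~\ref{proofs} proves them. The only result we quote is the ballot
formula \eqref{eq:ballot}.

\subsection{Graphical approach to occurrences}
Draw $\rho$ as the set of \emph{dots} $(i,\rho_i)$, placed at the centres of
cells of an $n\times n$ grid. A \emph{corner} is a point with both coordinates
in $\{\frac12,\frac32,\dots,n+\frac12\}$. For a dot or corner $P$, let $a(P)$
be the number of dots strictly northwest of $P$, and $b(P)$ the number of dots
strictly southeast of $P$. We call $(a(P),b(P))$ the \emph{type} and
$a(P)b(P)$ the \emph{weight} of $P$.

A dot of weight $w$ is the middle entry of exactly $w$ occurrences. Hence
\emph{the number of occurrences is the total weight of the dots}. Moreover,
\begin{equation}\label{eq:diff}
a(P)-b(P)=u-v\qquad\text{for every dot or corner }P=(u,v),
\end{equation}
since both sides equal the number of dots to the left of $P$ minus the number
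of dots below $P$.

\section{Results}\label{results}

A \emph{Dyck path} of length $2n$ is a sequence of nonnegative heights
$(h_0,\dots,h_{2n})$ with $h_0=h_{2n}=0$, whose $k$-th step $h_k-h_{k-1}$ is
$+1$ (up) or $-1$ (down) for every $k$. Counted by half their length, Dyck
paths have the Catalan generating function
\[
c=1+xc^2=\frac{1-\sqrt{1-4x}}{2x}.
\]
The coefficients of its powers are the classical ballot numbers (see, e.g.,
\cite[Section~2]{callan}):
\begin{equation}\label{eq:ballot}
[x^m]\,c^k=\frac{k}{2m+k}\binom{2m+k}{m}\qquad(k\ge1,\ m\ge0).
\end{equation}
Below, binomial coefficients with negative lower index are zero.

On the way to the main result we recover Noonan's formula \cite{noonan},
\begin{equation}\label{eq:one}
F_1(x)=x^3c^6,\qquad s_n(1)=\frac3n\binom{2n}{n-3}\quad(n\ge1).
\end{equation}
In the following theorem, \eqref{eq:two} and \eqref{eq:radical} are Fulmek's
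statements, and \eqref{eq:catalan} is Callan's ballot-number form.

\begin{thm}\label{thm:main}
For all $n\ge1$,
\begin{equation}\label{eq:two}
s_n(2)=\frac{59n^2+117n+100}{2n(2n-1)(n+5)}\binom{2n}{n-4}.
\end{equation}
These numbers have the generating function
\begin{equation}\label{eq:catalan}
F_2(x)=3x^4c^8+x^6c^{11},
\end{equation}
that is,
\begin{multline}\label{eq:radical}
F_2(x)=\frac{1-8x+20x^2-17x^3+7x^4-5x^5}{2x^5}\\
-\frac{1-6x+10x^2-5x^3+3x^4-x^5}{2x^5}\sqrt{1-4x}.
\end{multline}
\end{thm}

For $n=4,5,6,7,8$ the values are $3$, $24$, $133$, $635$, $2807$.

\section{The proofs}\label{proofs}

\subsection{The case of no occurrence}
Walk from the corner $P_0=(\frac12,\frac12)$ to the corner
$P_{2n}=(n+\frac12,n+\frac12)$ by unit moves, alternately right and up,
starting to the right. Call the corners $P_0,P_1,\dots,P_{2n}$ of this walk
the \emph{staircase}. For a permutation $\rho$ of length $n$, put
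\[
\varphi(\rho)=(h_0,\dots,h_{2n}),\qquad h_k=a(P_k)+b(P_k).
\]
The next lemma is a Dyck path version of the correspondence of Foata and
Zeilberger \cite{fz} and Biane \cite{biane}, restricted to avoiding
permutations; compare \cite[Section~4.2]{elizalde}. We include a proof.

\begin{lem}\label{lem:path}
The map $\varphi$ is a bijection from the avoiding permutations of length $n$
to the Dyck paths of length $2n$.
\end{lem}

\begin{proof}
Represent each dot $(i,j)$ by an arc joining the numbers $2i-1$ and $2j$.
Permutations then become the perfect matchings of $\{1,\dots,2n\}$ in which
every arc has one odd and one even end. The dot $(i,j)$ is to the left of $P_k$
when $2i-1\le k$, and below $P_k$ when $2j\le k$. It contributes to $h_k$ when
exactly one of these holds. So $\varphi(\rho)$ is the Dyck path whose $k$-th
step is up if an arc starts at $k$, and down if an arc ends at $k$. Arcs with
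an odd start are the dots with $i\le j$, and arcs with an even start are the
dots with $i>j$.

Now $\rho$ is avoiding if and only if the dots of each of these two kinds form
an increasing sequence. The condition is sufficient, because two of any three
dots are of the same kind. For necessity, let $P$ be northwest of $Q$ and of
the same kind. By \eqref{eq:diff}, we have $b(Q)\ge a(Q)\ge1$ for the first
kind and $a(P)>b(P)\ge1$ for the second, so some dot has positive weight.

Thus a given Dyck path has only one possible avoiding preimage: for every $m$,
join the $m$-th odd-numbered up-step to the $m$-th even-numbered down-step,
and do the same with the parities exchanged. This is indeed a preimage,
provided that all steps are used and each up-step precedes its partner. Both
hold, because matching the steps like brackets pairs the up-steps bijectively
with later down-steps of the opposite parity.
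\end{proof}

By \eqref{eq:diff}, the staircase consists of \emph{all} corners with
$a-b\in\{0,1\}$. This gives the property of $\varphi$ that we need.

\begin{obs}\label{obs:height}
The corners of type $(1,1)$ are exactly the $P_k$ with $h_k=2$. The corners of
type $(2,1)$ are exactly the $P_k$ with $h_k=3$.
\end{obs}

\subsection{Deleting the middle entries}

\begin{dfn}
A \emph{marked permutation} is an avoiding permutation $\sigma$ together with
a list $Q_1,\dots,Q_m$ of corners of positive weight, weakly increasing in both
coordinates. (Repetitions are allowed.) Its \emph{size} is $m$ plus the length
of $\sigma$, and its \emph{weight} is the sum of the weights of the $Q_t$.
\end{dfn}

To \emph{fill in} the marks, put a new dot at
$Q_t+(t\varepsilon,t\varepsilon)$ for $t=1,\dots,m$, with $\varepsilon>0$
small, and renumber the rows and columns.

For example, $\sigma=(2,3,1)$ has $\varphi(\sigma)=(0,1,2,3,2,1,0)$. Filling
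in the mark $P_3$ gives $(3,4,2,1)$, the marks $P_2,P_4$ give $(3,2,5,4,1)$,
and the marks $P_2,P_2$ give $(4,2,3,5,1)$.

\begin{lem}\label{lem:delete}
For $r\le3$, filling in is a bijection from the marked permutations of size $n$
and weight $r$ to the permutations of length $n$ with exactly $r$ occurrences.
\end{lem}

\begin{proof}
The new dots form an increasing sequence, so each has the type of its corner.
In particular, each has an old dot to its northwest and one to its southeast.
Hence an old dot with a new dot to its northwest already had an old dot there,
and likewise for the southeast. The old dots therefore keep their weight $0$.
So the result has exactly $r$ occurrences, and the new dots are precisely its
dots of positive weight. Deleting them, and shrinking their rows and columns to
grid lines, recovers $\sigma$ and the marks. This proves injectivity.

Conversely, let $\rho$ have $r\le3$ occurrences. Its dots of positive weight
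form an increasing sequence: two of them in decreasing order would extend to
four dots in decreasing order, giving four occurrences. Delete these dots as
above. What remains is avoiding, since every occurrence has lost its middle
entry. Each deleted dot leaves a corner of the same type, since no deleted dot
was northwest or southeast of it. So we obtain a marked permutation of weight
$r$, and filling it in gives back $\rho$.
\end{proof}

\subsection{The case of one occurrence}
From now on, all paths stay at nonnegative heights. Each step contributes a
factor $\sqrt x$ to generating functions, and each mark a factor $x$. Take a
path from height $0$ to height $l$ and remove its last up-step from each of the
heights $0,\dots,l-1$. This leaves $l+1$ arbitrary Dyck paths. So such paths,
and also their reversals, have the generating function
\[
p_l=c^{l+1}x^{l/2}.
\]
(This standard decomposition and the one by lowest height below are also used
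in \cite{fulmek}.)

Weight $1$ means a single mark of type $(1,1)$. By Lemmas~\ref{lem:path}
and~\ref{lem:delete} and Observation~\ref{obs:height}, we are counting Dyck
paths with a marked vertex at height $2$. Cutting the path at the mark gives
$F_1(x)=xp_2^2=x^3c^6$, and \eqref{eq:ballot} completes the proof of
\eqref{eq:one}.\qed

\subsection{The case of two occurrences}
By Lemma~\ref{lem:delete}, $F_2(x)$ counts the marked permutations of weight
$2$ by size. They have one mark of weight $2$ or two marks of weight $1$. We
again pass to Dyck paths by Lemma~\ref{lem:path} and
Observation~\ref{obs:height}.

\subsubsection{One mark}
The mark has type $(2,1)$ or $(1,2)$. Reflection in the diagonal $u=v$
preserves avoidance and exchanges these types, so they contribute equally. A
mark of type $(2,1)$ is a vertex at height $3$. The contribution is therefore
\[
2xp_3^2=2x^4c^8.
\]

\subsubsection{Two marks}
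Both marks have type $(1,1)$, so they are any two vertices at height $2$,
possibly equal, listed from left to right. The part of the path between them
has lowest height $2-d$ for some $d\in\{0,1,2\}$. Up to its first visit to that
height, it consists of $d$ Dyck paths, each followed by a down-step. The rest
is counted by $p_d$. So this part has the generating function
\[
\sum_{d=0}^2(c\sqrt x)^d\,p_d=c+xc^3+x^2c^5=c^2+x^2c^5,
\]
and the contribution is
\[
x^2p_2^2\,(c^2+x^2c^5)=x^4c^8+x^6c^{11}.
\]

\subsubsection{Adding up}
The two contributions sum to \eqref{eq:catalan}. By \eqref{eq:ballot}, for
$n\ge1$,
\begin{align*}
s_n(2)&=\frac{24}{2n}\binom{2n}{n-4}+\frac{11}{2n-1}\binom{2n-1}{n-6}\\
&=\frac{24(2n-1)(n+5)+11(n-4)(n-5)}{2n(2n-1)(n+5)}\binom{2n}{n-4}.
\end{align*}
The numerator is $59n^2+117n+100$, which proves \eqref{eq:two}. Finally, with
$R=\sqrt{1-4x}$, expanding the powers of $xc=(1-R)/2$ gives
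\begin{align*}
2(xc)^8&=1-8x+20x^2-16x^3+2x^4-(1-6x+10x^2-4x^3)R,\\
2(xc)^{11}&=1-11x+44x^2-77x^3+55x^4-11x^5\\
&\qquad-(1-9x+28x^2-35x^3+15x^4-x^5)R.
\end{align*}
Substituting these into $x^5F_2(x)=3x(xc)^8+(xc)^{11}$ yields
\eqref{eq:radical}. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{biane}
P.~Biane, \emph{Permutations suivant le type d'exc\'edance et le nombre
d'inversions et interpr\'etation combinatoire d'une fraction continue de
Heine}, European J. Combin. \textbf{14} (1993), 277--284.

\bibitem{burstein}
A.~Burstein, \emph{A short proof for the number of permutations containing
pattern 321 exactly once}, Electron. J. Combin. \textbf{18}(2) (2011), \#P21.

\bibitem{callan}
D.~Callan, \emph{A recursive bijective approach to counting permutations
containing 3-letter patterns}, arXiv:math/0211380 (2002).

\bibitem{elizalde}
S.~Elizalde, \emph{Continued fractions for permutation statistics}, Discrete
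Math. Theor. Comput. Sci. \textbf{19}(2) (2018), \#11.

\bibitem{fz}
D.~Foata and D.~Zeilberger, \emph{Denert's permutation statistic is indeed
Euler--Mahonian}, Stud. Appl. Math. \textbf{83} (1990), 31--59.

\bibitem{fulmek}
M.~Fulmek, \emph{Enumeration of permutations containing a prescribed number of
occurrences of a pattern of length three}, Adv. in Appl. Math. \textbf{30}
(2003), 607--632; arXiv:math/0112092.

\bibitem{noonan}
J.~Noonan, \emph{The number of permutations containing exactly one increasing
subsequence of length three}, Discrete Math. \textbf{152} (1996), 307--313.

\bibitem{nz}
J.~Noonan and D.~Zeilberger, \emph{The enumeration of permutations with a
prescribed number of ``forbidden'' patterns}, Adv. in Appl. Math. \textbf{17}
(1996), 381--407.

\bibitem{waite}
M.~Waite, \emph{Permutations with a fixed number of occurrences of a monotone
pattern}, arXiv:2506.05712 (2025).

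\bibitem{zeilberger}
D.~Zeilberger, \emph{Alexander Burstein's lovely combinatorial proof of John
Noonan's beautiful formula that the number of $n$-permutations that contain the
pattern 321 exactly once equals $(3/n)(2n)!/((n-3)!(n+3)!)$}, arXiv:1110.4379
(2011).

\end{thebibliography}

\end{document}
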